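# A lamination-free proof that the Lipschitz and curve metrics agree for one-holed tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Papadopoulos proved that Thurston's Lipschitz and curve metrics coincide, and are geodesic, on the Teichmüller space of one-holed tori with fixed boundary length. We give an elementary proof that uses one explicit map of the upper half-plane, one trigonometric identity and continued fractions. We also show that their sufficient condition for the arc and curve metrics to agree is necessary.

## 1. Introduction

Let $S$ be a torus with one point removed, and fix $b\ge0$. Let $\mathcal T$ be the Teichmüller space of complete hyperbolic structures on $S$ whose end is a funnel with core geodesic of length $b$, or a cusp if $b=0$. For $X,Y\in\mathcal T$ put
$$
L(X,Y)=\inf_\varphi\log\operatorname{Lip}(\varphi),\qquad
K(X,Y)=\sup_\gamma\log\frac{\ell_Y(\gamma)}{\ell_X(\gamma)}.
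$$
Here $\varphi:X\to Y$ ranges over homeomorphisms homotopic to the identity, and $\gamma$ over nontrivial, nonperipheral simple closed curves. Both functions satisfy the triangle inequality, and $K\le L$.

**Theorem A** (Huang–Papadopoulos [HP, Theorem 4.1]). *For every $b\ge0$ and all $X,Y\in\mathcal T$ we have $L(X,Y)=K(X,Y)$, and this number is positive if $X\ne Y$. Moreover, there is a continuous path $G:[0,1]\to\mathcal T$ from $X$ to $Y$ with*
$$
K(G(r),G(s))=(s-r)K(X,Y)\qquad(0\le r\le s\le1).
$$

The core of the funnel has length ratio $1$, so including it in the supremum, as [HP] does, does not change $K$.

### Previous work

The case $b=0$ is due to Thurston [T]. For general $b$, the only proof I know is that of [HP], which follows Thurston's strategy. It classifies the chain-recurrent laminations on $S$ and constructs stretch maps along all of them, using [T, Proposition 4.1] for those with uncountably many leaves. It then steers from $X$ to $Y$ using the existence and semicontinuity of the maximal ratio-maximizing lamination [T, Theorems 8.2 and 8.4], carried over to surfaces with funnels. Positivity of $K$ is quoted from Huang and Sun [HS], who use McShane identities.

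There are related results for general surfaces. Guéritaud and Kassel [GK] use equivariant Lipschitz extension to prove an analogue of $L=K$ for maps that need not be injective. For compact surfaces with geodesic boundary, Alessandrini and Disarlo [AD] construct optimal Lipschitz maps, and Pan and Wolf [PW] obtain optimal homeomorphisms from harmonic maps. These last two results concern the arc metric, which differs from $K$ in general.

### What is new

We prove Theorem A without any of the results above, and without the theory of geodesic laminations. There are two steps.

1. A simple closed curve identifies $\mathcal T$ with the space of compact intervals in $\mathbb R$. If the curve maximizes $\ell_Y/\ell_X$, then the interval of $Y$ lies inside that of $X$. An explicit map moves one endpoint inward, and two such maps give an optimal homeomorphism.
2. If no simple closed curve maximizes the ratio, an arbitrarily small twist of $Y$ produces one.

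The theorem, including positivity, follows. The background needed is Fenchel–Nielsen coordinates, hyperbolic trigonometry and the topology of curves on a torus.

The construction in [HP] also shows that the infimum defining $L$ is always attained. That is not part of the theorem, and we recover it only for the dense set of pairs in step 1.

In Section 6 we sharpen the other metric comparison of [HP]: the arc metric equals $K$ *if and only if* $b\le4\operatorname{arsinh}1$.

### Sources of the ideas

The map in Section 3 is Thurston's stretch of a spike, assembled as in the finite-leaved case of [HP]. The norm on homology is due to McShane and Rivin [MR1], and Lemma 3 is a weak form of its flatness in irrational directions [MR2]. For $b=0$, the regions defined by nested intervals correspond to the envelopes of Dumas, Lenzhen, Rafi and Tao [DLRT]. An infinitesimal version of the test by high Dehn twists appears in Guéritaud [G, §3]. Thurston [T, §10] showed, in finite area, that a simple closed curve maximizes the ratio for generic pairs. Everything we need from these sources is proved below.

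## 2. A norm and an interval

Identify $H_1(S;\mathbb Z)$ with $\mathbb Z^2$, and write $|\cdot|$ for the Euclidean norm. Oriented nontrivial, nonperipheral simple closed curves correspond bijectively, up to isotopy, to primitive vectors. The geodesics in the classes $u$ and $p$ cross $|\det(u,p)|$ times. A homeomorphism of $S$ acting trivially on homology is homotopic to the identity.

### The norm

For $p\in\mathbb Z^2$, let $N_X(p)$ be half the infimal total length of a finite collection of oriented closed curves with total class $p$. This function is symmetric and subadditive.

Resolving crossings compatibly with orientations makes any collection embedded, at an arbitrarily small cost in length. The homologically nontrivial components of an embedded collection are all parallel. Hence
$$
N_X(nu)=\tfrac12|n|\,\ell_X(u)\qquad(u\text{ primitive},\ n\in\mathbb Z).
$$
So $N_X$ extends by homogeneity and continuity to a seminorm on $\mathbb R^2$. Integrating compactly supported closed $1$-forms dual to a basis gives $N_X(p)\ge\varepsilon_X|p|$ with $\varepsilon_X>0$, so $N_X$ is a norm. Consequently
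$$
e^{K(X,Y)}=\max_{v\ne0}\frac{N_Y(v)}{N_X(v)}.
$$
Lengths of closed geodesics are continuous on $\mathcal T$, and norms that converge on $\mathbb Z^2$ converge uniformly on the unit circle. Thus **$K$ is continuous**.

### Coordinates

Put $C=\cosh(b/4)$. For $a>0$ define $h=h(a)>0$ and $f(a)$ by
$$
\sinh a\,\sinh h=C,\qquad f(a)=\log\cosh h.
$$
The function $f$ decreases strictly from $\infty$ to $0$, and $f(a)=O(e^{-2a})$ as $a\to\infty$.

Let $(u,w)$ be a basis of $\mathbb Z^2$, of either orientation, and put $a=N_X(u)$. Cutting $X$ along the geodesic $u$ gives a pair of pants with two boundary geodesics of length $2a$ and one end. The simple common perpendicular joining these two geodesics is the *seam*. It has length $2h$, by the right-angled pentagon formula [B, Theorem 2.3.4].

The curve $w$ is homotopic to the seam followed by an arc along $u$, whose signed length we call $2t$. The Fenchel–Nielsen coordinates $(a,t)$ give a homeomorphism $\mathcal T\to(0,\infty)\times\mathbb R$. Replacing $w$ by $-w$ or by $w+nu$ replaces $t$ by $-t$ or by $t+na$, respectively. We have the standard identity
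$$
\cosh N_X(w+nu)=\cosh h\,\cosh(t+na)\qquad(n\in\mathbb Z).\tag{1}
$$
Indeed, the holonomy of $w$ is the product of the half-turns about the midpoints of consecutive lifts of the seam and the arc. So $N_X(w)$ is the hypotenuse of a right triangle with legs $h$ and $|t|$.

By (1), $(a,t)$ is a continuous function of the lengths of $u$ and $w\pm u$. Hence convergence of all simple lengths to those of $Y$ implies convergence to $Y$ in $\mathcal T$.

### The interval

As $n\to+\infty$, identity (1) gives
$$
N_X(nu\pm w)=na\pm t+f(a)+o(1).
$$
Dividing by $n$, we see that the convex function $s\mapsto N_X(u+sw)$ has left derivative $t-f(a)$ and right derivative $t+f(a)$ at $s=0$. In particular,
$$
N_X(u+sw)\ge a+st\qquad(s\in\mathbb R).\tag{2}
$$
Define
$$
J(X)=\left[\frac{t-f(a)}a,\ \frac{t+f(a)}a\right].
$$
This interval has centre $t/a$ and radius $f(a)/a$, and the radius decreases strictly from $\infty$ to $0$ as $a$ increases. Therefore **$J$ is a homeomorphism from $\mathcal T$ onto the space of nondegenerate compact intervals.** It depends on the basis $(u,w)$. We write $(a_X,t_X)$ for the coordinates when several surfaces are involved.

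## 3. Shrinking the interval

**Lemma 1.** *If $J(X)$ and $J(Y)$ have the same right endpoint and $k=a_Y/a_X\ge1$, then there is a $k$-Lipschitz homeomorphism $X\to Y$ homotopic to the identity.*

*Proof.* Put $c=t+f(a)$. The hypothesis says that passing from $X$ to $Y$ multiplies both $a$ and $c$ by $k$. We build the surface with parameters $(a,c)$ from a fixed tile, and then stretch the tile.

**The tiles.** In the upper half-plane, with $z=x+iy$, let
$$
Q=\{\,|x|\le C,\ \ |z-C|\ge1,\ \ |z+C|\ge1\,\}.
$$
Its sides are two vertical rays rising from $\pm C+i$ and two quarter circles descending from these points. Put
$$
\phi^a_n(z)=e^{(2n+1)a}(z+C\coth a),\qquad Q_n=\phi_n^a(Q),\qquad
\Omega_a=i\mathbb R_{>0}\cup\bigcup_{n\in\mathbb Z}Q_n.
$$
The tile $Q_n$ lies in the strip $e^{2na}\sinh h\le x\le e^{(2n+2)a}\sinh h$. It contains all points of that strip with $y\ge e^{(2n+1)a}$, which form its *upper part*.

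Modulo $z\mapsto e^{2a}z$, the region $\Omega_a$ is a compact annulus with one boundary point removed. One boundary component is a closed geodesic of length $2a$. The other is the line formed by

- the right circular side of $Q_{-1}$,
- the segment $\{x=\sinh h,\ e^{-a}\le y\le e^a\}$,
- the left circular side of $Q_0$.

The two circles have centre $\sinh h$ and radii $e^{-a}$ and $e^a$. So the hyperbolic half-turn $\rho$ about $R=\sinh h+i$ preserves this line and exchanges its two sides.

**The pair of pants.** Glue two copies of the annulus along this line by $\rho$. The result is a hyperbolic pair of pants with two boundary geodesics of length $2a$ and one end.

In the coordinate of $Q$, the left circular side of each copy is glued to the right circular side of the other by
$$
g(z)=C-\frac1{z+C}.
$$
This isometry has trace $2C=2\cosh(b/4)$. If $b>0$, it translates by $b/2$ along $|z|=\sinh(b/4)$, the common perpendicular of the circular sides. The parts of the two tiles below this geodesic therefore form a funnel with core length $b$. If $b=0$, then $g$ is parabolic and the end is a cusp. The rest of the surface is compact.

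**The torus.** Glue the point $ie^s$ of the first boundary geodesic to the point $ie^{2c-s}$ of the second, for all $s$. Let $u$ be the resulting closed geodesic, oriented upward in the first copy. The two copies of the horizontal segment $[i,R]$ form an arc from the second boundary to the first. Let $w$ be this arc followed by the arc along $u$ of signed length $2c$. This marks the torus.

The seam lifts to the common perpendicular of $i\mathbb R_{>0}$ and $\rho(i\mathbb R_{>0})$. It passes through $R$, so its foot in each copy is $i|R|=ie^{f(a)}$. Thus $w$ is homotopic to the seam followed by an arc of signed length $2c-2f(a)$. Our marked torus therefore has coordinates $a$ and $t=c-f(a)$, as required.

**The map.** Define a homeomorphism $\sigma:Q\to Q$ by
$$
\sigma(x+iy)=\begin{cases}x+iy,&y\le1,\\ x+iy^k,&y\ge1.\end{cases}
$$
Where $y>1$, it multiplies vertical hyperbolic lengths by $k$ and horizontal ones by $y^{1-k}\le1$. Its derivative therefore has norm at most $k$.

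Define $F:\Omega_a\to\Omega_{ka}$ by $F=\phi_n^{ka}\circ\sigma\circ(\phi_n^a)^{-1}$ on $Q_n$, and by $F(iy)=iy^k$ on the imaginary axis. On the axis and on the upper parts of all the tiles,
$$
F(x+iy)=\psi(x)+iy^k,\tag{3}
$$
where $\psi$ is the homeomorphism of $[0,\infty)$ that sends $e^{2na}\sinh h(a)$ to $e^{2nka}\sinh h(ka)$ and is affine between consecutive such points. Adjacent tiles meet only in their upper parts, and (3) holds on a neighbourhood of the axis. Hence $F$ is a homeomorphism.

The map $F$ respects all three identifications.

- By construction, $F(e^{2a}z)=e^{2ka}F(z)$.
- On the circular sides, $F$ is the identity in the coordinate of $Q$. On the vertical boundary segment it acts by $y\mapsto y^k$, which commutes with $y\mapsto1/y$. So it respects the gluing by $\rho$.
- On the axis it sends $ie^s$ to $ie^{ks}$. So it takes the gluing with parameter $c$ to the gluing with parameter $kc$.

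Thus $F$ induces a homeomorphism $X\to Y$. By (3), it takes the curves $u,w$ of $X$ to those of $Y$, so it is homotopic to the identity.

This homeomorphism is locally $k$-Lipschitz off the geodesic $u$, and it multiplies arclength along $u$ by $k$. A geodesic segment either lies in $u$ or meets it in finitely many points. Hence the homeomorphism is $k$-Lipschitz. ∎

**Proposition 2.** *Fix a basis $(u,w)$. The vector $u$ maximizes $N_Y/N_X$ if and only if $J(Y)\subset J(X)$. In that case*
$$
L(X,Y)=K(X,Y)=\log(a_Y/a_X).
$$

*Proof.* If $u$ maximizes the ratio, then
$$
\frac{N_Y(u+sw)}{a_Y}\le\frac{N_X(u+sw)}{a_X}
$$
for all $s$, with equality at $s=0$. Comparing one-sided derivatives at $0$ gives $J(Y)\subset J(X)$.

Conversely, suppose $J(Y)\subset J(X)$. Let $Z$ be the surface whose interval has the left endpoint of $J(Y)$ and the right endpoint of $J(X)$. Then $a_X\le a_Z\le a_Y$. Lemma 1 applies to $(X,Z)$. It also applies to $(Z,Y)$ in the basis $(u,-w)$, which replaces $J$ by $-J$. Composing the two homeomorphisms gives
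$$
L(X,Y)\le\log(a_Y/a_X)\le K(X,Y)\le L(X,Y).
$$
So equality holds throughout, and $u$ maximizes the ratio. ∎

Call the pair $(X,Y)$ *rational* if some primitive vector maximizes $N_Y/N_X$. We have proved $L=K$ for rational pairs.

## 4. Rational pairs are dense

Let $v\in\mathbb R^2$ have irrational slope. Consecutive continued-fraction convergents give bases $(u_n,w_n)$ of $\mathbb Z^2$ with the following properties:

- $v$ is a positive linear combination of $u_n$ and $w_n$;
- $|u_n|,|w_n|\to\infty$;
- the directions of $u_n$ and $w_n$ tend to that of $v$.

If $(a,t)$ are the coordinates of $X$ in the basis $(u_n,w_n)$, let $\xi_n^X$ be the linear form on $\mathbb R^2$ with
$$
\xi_n^X(u_n)=a,\qquad \xi_n^X(w_n)=t.
$$

**Lemma 3.** *If $\xi$ is a linear form with $\xi\le N_X$ and $\xi(v)=N_X(v)$, then $\xi_n^X\to\xi$.*

*Proof.* Write $N,u,w$ for $N_X,u_n,w_n$, and take $n$ large. For $s=-|u|/|w|$ we have $N(u+sw)=o(a)$, so (2) forces $t>0$. By (1),
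$$
\log\cosh N(w)-\log\cosh t=f(a).
$$
Since $N(w)\to\infty$ and $f(a)\to0$, we have $t\to\infty$. The derivative of $\log\cosh$ tends to $1$, so $N(w)-t\le2f(a)$ for large $n$.

The form $\xi-\xi_n^X$ is nonpositive at $u$. By (2) it is nonnegative at $v$. Since $v$ is a positive combination of $u$ and $w$, it is nonnegative at $w$. Therefore
$$
N(w)-2f(N(u))\le\xi_n^X(w)\le\xi(w)\le N(w).
$$
The same argument in the basis $(w,u)$ gives
$$
N(u)-2f(N(w))\le\xi(u)\le N(u)=\xi_n^X(u).
$$
Any fixed $p\in\mathbb R^2$ can be written as $p=\pm\det(p,w)\,u\pm\det(u,p)\,w$. Hence
$$
|(\xi-\xi_n^X)(p)|\le2|p|\Big(|w|\,f(N(w))+|u|\,f(N(u))\Big).
$$
This tends to $0$ because $f$ decays exponentially. ∎

**Proposition 4.** *For each $X$, the set of $Y$ such that $(X,Y)$ is rational is dense in $\mathcal T$. Moreover, $K(X,Y)>0$ whenever $X\ne Y$.*

*Proof.* If $(X,Y)$ is rational and $X\ne Y$, then $J(Y)\subsetneq J(X)$ in a suitable basis. So $a_Y>a_X$ and $K(X,Y)>0$.

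Suppose now that $(X,Y)$ is not rational. The maximum $k$ of $N_Y/N_X$ is attained at a vector $v$ of irrational slope. By convexity, there is a linear form $\xi\le N_Y/k$ with equality at $v$. Then also $\xi\le N_X$, with equality at $v$. By Lemma 3,
$$
\xi_n^X\to\xi,\qquad \xi_n^Y\to k\xi.
$$
Also $k_n:=N_Y(u_n)/N_X(u_n)\to k$.

Work in the basis $(u_n,w_n)$, and let $Y_n$ be the surface with coordinates $(k_na_X,k_nt_X)$. Since $k_na_X=a_Y$, it is obtained from $Y$ by twisting along $u_n$ through the distance $2|k_nt_X-t_Y|$. A closed geodesic broken by this twist, or by its inverse, can be closed up by inserting an arc of that length at each crossing. So for every primitive $p$,
$$
|N_{Y_n}(p)-N_Y(p)|\le|k_nt_X-t_Y|\,|\det(u_n,p)|
=|(k_n\xi_n^X-\xi_n^Y)(p)|\longrightarrow0.
$$
The equality holds because $k_n\xi_n^X-\xi_n^Y$ vanishes at $u_n$ and equals $k_nt_X-t_Y$ at $w_n$. Thus $Y_n\to Y$.

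In this basis $J(X)$ and $J(Y_n)$ have the same centre, so one contains the other. If $J(X)\subset J(Y_n)$, Proposition 2 says that $u_n$ maximizes $N_X/N_{Y_n}$, that is, $N_{Y_n}\ge k_nN_X$. If this happened for infinitely many $n$, we would get $N_Y\ge kN_X$. The ratio $N_Y/N_X$ would then be constant, and $(X,Y)$ would be rational.

Hence $J(Y_n)\subsetneq J(X)$ for all large $n$. For these $n$ the pair $(X,Y_n)$ is rational, and $k\ge k_n>1$. ∎

## 5. Proof of Theorem A

Positivity was proved in Proposition 4. Fix $X,Y\in\mathcal T$ and a basis $(u,w)$.

**Equality.** The set
$$
U=\{Z\in\mathcal T: J(Y)\subset\operatorname{int}J(Z)\}
$$
is open and has $Y$ in its closure. By Proposition 4 there are $Z_n\in U$ with $Z_n\to Y$ and $(X,Z_n)$ rational. Proposition 2 applies to both $(X,Z_n)$ and $(Z_n,Y)$, each in its own basis. Since $K$ is continuous,
$$
L(X,Y)\le L(X,Z_n)+L(Z_n,Y)=K(X,Z_n)+K(Z_n,Y)\longrightarrow K(X,Y).
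$$
Together with $K\le L$, this gives $L=K$.

**Geodesics.** For each $n$, choose a basis in which $J(Z_n)\subset J(X)$. Shrink $J(X)$ to $J(Z_n)$ by moving its endpoints linearly, and reparametrize so that $\log a$ is an affine function of time. By Proposition 2, the resulting path $G_n:[0,1]\to\mathcal T$ from $X$ to $Z_n$ satisfies
$$
K(G_n(r),G_n(s))=(s-r)K(X,Z_n)\qquad(r\le s).\tag{4}
$$

All these paths lie in the closed set $B=\{W:K(X,W)\le D\}$, where $D=\sup_nK(X,Z_n)$. This set is compact. Indeed, in the fixed basis, $a=N_W(u)$ and $N_W(w)$ are bounded on $B$. By (1), so are $h$ and $|t|$, and the bound on $h$ keeps $a$ away from $0$.

By Tychonoff's theorem, $(G_n)$ has a cluster point $G\in B^{[0,1]}$ for pointwise convergence. Then $G(0)=X$ and $G(1)=Y$. By (4) and the continuity of $K$,
$$
K(G(r),G(s))=(s-r)K(X,Y)\qquad(r\le s).
$$
Finally, if $s_j\to s$, every limit point $W$ of $G(s_j)$ satisfies $K(W,G(s))=0$ or $K(G(s),W)=0$. By positivity $W=G(s)$. Since $B$ is compact, $G$ is continuous. ∎

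## 6. The sharp threshold for the arc metric

This section is not needed for Theorem A. For $b>0$, the *arc metric* $A(X,Y)$ is the supremum of the logarithmic length ratios of the simple orthogeodesic arcs and the boundary of the convex core. Huang and Papadopoulos [HP, §4.2] proved that $A=K$ when $b\le4\operatorname{arsinh}1$, and that $A\ne K$ when $b$ is sufficiently large.

**Theorem B.** *For $b>0$, we have $A=K$ on $\mathcal T\times\mathcal T$ if and only if $b\le4\operatorname{arsinh}1$.*

*Proof.* Put $\beta=\sinh(b/4)$. Each simple orthogeodesic is disjoint from exactly one nonperipheral simple closed geodesic $\pm u$, and this correspondence is a bijection. By the pentagon formula in the pair of pants $X\setminus u$, the arc has length $2m(N_X(u))$, where
$$
m(a)=\operatorname{arsinh}\frac{\cosh a}{\beta}.
$$
We have $0<m'(a)<1$, and $m(a)=a-\log\beta+o(1)$ as $a\to\infty$. Since $m(a)/a\to1$, and every direction is a limit of directions of primitive vectors tending to infinity, $A\ge K$.

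Suppose $\beta\le1$. Then $m(a)>a>am'(a)$, so $m(a)/a$ is decreasing. With $k=e^{K(X,Y)}\ge1$, we obtain
$$
m(N_Y(u))\le m(kN_X(u))\le k\,m(N_X(u))
$$
for every primitive $u$. The boundary has ratio $1\le k$. Hence $A\le K$.

Suppose $\beta>1$. Then $m(2a)-2m(a)\to\log\beta>0$, so we can choose $a$ with $m(2a)>2m(a)$. Let $X$ and $Y$ have coordinates $(a,0)$ and $(2a,0)$. Then $J(Y)\subset J(X)$, and Proposition 2 gives
$$
K(X,Y)=\log2<\log\frac{m(2a)}{m(a)}\le A(X,Y).\qquad∎
$$
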